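\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}

\begin{document}

\title[$L^2$ estimates by a partition of unity]
{$L^2$ estimates for Griffiths positive singular Hermitian metrics by a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 32J25; Secondary 32L20.}
\keywords{Singular Hermitian metrics, $L^2$ estimates, Bochner formula.}

\begin{abstract}
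We give short proofs of Inayama's $L^2$ estimates for vector bundles with strictly Griffiths positive singular Hermitian metrics.
The metric is smoothed only in coordinate balls. There it satisfies a Bochner inequality which is linear in a cut-off function, and these inequalities are added up by a partition of unity.
No global approximation, Stein theory or existence theorem for $\dbar$ is used.
The proofs work on every compact K\"ahler manifold and give the best constants.
\end{abstract}

\maketitle

\section{Introduction}

We study the $\dbar$-equation for singular Hermitian metrics on vector bundles.
The curvature of such a metric need not have measure coefficients \cite{Rau1}, so the Bochner formula cannot be applied to it directly.
A Griffiths positive metric is easily smoothed in a coordinate ball \cite{BP}.
The difficulty is to get from these local smoothings to an estimate on the whole manifold.

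Throughout, $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, $dV_\omega=\omega^n/n!$, and $E$ is a holomorphic vector bundle of rank $r$ on $X$.
We fix $\delta>0$ and a singular Hermitian metric $h$ on $E$ with the following property (see Definition \ref{def}).
\begin{itemize}
\item[$(*)$] $h$ is Griffiths semi-positive on $X$, and strictly Griffiths $\delta_\omega$-positive outside a proper analytic subset $S$.
\end{itemize}
For projective $X$, the four statements below are due to Inayama \cite[Theorems 1.1, 1.3, Corollaries 1.2, 1.4]{Ina1}, who has $r$ in place of $r+1$ in Theorem \ref{thm2}.
Our purpose is to prove them in a simpler way.

\begin{theorem}\label{thm1}
Assume $(*)$. Every square integrable $E$-valued $(n,n)$-form $f$ can be written as $f=\dbar g$ with
$$
\int_X|g|^2_{h,\omega}\,dV_\omega\le\frac1{\delta n}\int_X|f|^2_{h,\omega}\,dV_\omega .
$$
\end{theorem}

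\begin{corollary}\label{cor1}
Assume $(*)$. If all Lelong numbers of $-\log\det h$ are less than $2$, then $H^n(X,K_X\otimes E)=0$.
\end{corollary}

In lower degrees the bundle is twisted by its determinant.

\begin{theorem}\label{thm2}
Assume $(*)$ and let $q\ge1$. Every square integrable $\dbar$-closed $E\otimes\det E$-valued $(n,q)$-form $f$ can be written as $f=\dbar g$ with
$$
\int_X|g|^2_{h\otimes\det h,\omega}\,dV_\omega\le\frac1{\delta q(r+1)}\int_X|f|^2_{h\otimes\det h,\omega}\,dV_\omega .
$$
\end{theorem}

\begin{corollary}\label{cor2}
Assume $(*)$. If all Lelong numbers of $-\log\det h$ are less than $1$, then $H^q(X,K_X\otimes E\otimes\det E)=0$ for $q\ge1$.
\end{corollary}

The proof in \cite{Ina1} extends Raufi's argument for Riemann surfaces \cite{Rau2}.
It trivializes $E$ on a Stein Zariski open set, embeds this set in $\mathbb C^N$, and smooths $h$ by means of Siu's holomorphic retraction.
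It then applies H\"ormander's theorem on an exhaustion, takes two successive weak limits, and extends the solution across a hypersurface.
The subject was developed further in \cite{Ina2}, where the factor $r+1$ also occurs.
On K\"ahler manifolds, Inayama and Matsumura \cite{IM} derive $L^2$ estimates from approximations defined on Zariski open sets.
Watanabe \cite{Wat} has recently constructed such approximations on compact manifolds, and has deduced that local Nakano semi-positivity in the sense of $L^2$ estimates implies the global one.

We need none of these constructions.
We write the Bochner inequality with a cut-off function $\rho$, in such a way that it is linear in $\rho$ and involves no derivative of the metric.
The second property lets it pass to the singular limit in a ball.
The first makes all error terms cancel when $\rho$ runs through a partition of unity, so the smoothings in different balls never have to be compared.
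Apart from local convolution, Theorem \ref{thm1} then requires only the Leibniz rule, Stokes' theorem and the Riesz representation theorem.
Theorem \ref{thm2} requires in addition the Bochner--Kodaira--Nakano identity and the Demailly--Skoda theorem, both for smooth metrics, and interior elliptic regularity.

The separate ingredients are known.
The convolution is that of Berndtsson and P\u aun \cite{BP}, and the duality argument is H\"ormander's \cite{Hor}.
The identities with a cut-off are forms of Siu's $\ddbar$-Bochner--Kodaira formula \cite{Siu} (see \cite{Ber}, \cite{Rau2}) and of the twisted identity of \cite{OT}.
Liu \cite{Liu} and Matsumura \cite{Mat} use the linearity of the top degree inequality in the dual metric, together with convolution, for the converse problem of deducing positivity from $L^2$ estimates.
What we add is the passage from local to global described above.

Section \ref{sec2} fixes the notation and lists the facts used about smooth metrics.
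Section \ref{sec3} contains the local smoothing.
Sections \ref{sec4} and \ref{sec5}, which are independent of each other, contain the proofs of the theorems and corollaries.

\section{Singular Hermitian metrics on vector bundles}\label{sec2}

Let $F$ be a holomorphic vector bundle on $X$ or on an open subset of $X$.
We write $i=\sqrt{-1}$.
At a point where $\omega=i\sum dz_j\wedge d\bar z_j$, the forms $dz_I\wedge d\bar z_J$ are orthonormal.
Pointwise inner products are denoted by $\langle\, ,\rangle$, and integrated ones by $(\, ,)$.

\subsection{Smooth metrics}
Let $H$ be a smooth metric on $F$, with Chern connection $D'+\dbar$ and curvature $\Theta_H=D'\dbar+\dbar D'$.
Let $\vartheta$ and $D'^*$ be the formal adjoints of $\dbar$ and $D'$, and let $\Lambda$ be the adjoint of $\omega\wedge\cdot$.
Positivity in the senses of Griffiths and Nakano has its usual meaning.
The following facts can be found in \cite[Chapter VII]{Dem}. They are needed only in Section \ref{sec5}.

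The K\"ahler identity $D'^*=i[\Lambda,\dbar]$ and the Bochner--Kodaira--Nakano identity
$\dbar\vartheta+\vartheta\dbar=D'D'^*+D'^*D'+[i\Theta_H,\Lambda]$
give, for a smooth $\dbar$-closed $(n,q)$-form $u$,
\begin{equation}\label{bkn}
\dbar\vartheta u=D'w+i\Theta_H\Lambda u,\qquad w:=D'^*u=-i\dbar\Lambda u .
\end{equation}
For every $(n,q)$-form $u$ we have $\omega\wedge\Lambda u=qu$, and $\langle i\Theta_H\Lambda u,u\rangle\ge0$ if $H$ is Nakano semi-positive.
Finally, if a smooth metric $k$ is Griffiths semi-positive, then $k\otimes\det k$ is Nakano semi-positive (Demailly--Skoda \cite{DSk}).

\subsection{Singular metrics}
A {\it singular Hermitian metric} $H$ on $F$ is a measurable field of non-negative Hermitian forms with $0<\det H<\infty$ almost everywhere.
Its dual is denoted by $H^\star$.

\begin{definition}[\cite{BP}, \cite{Rau1}, \cite{Ina1}]\label{def}
$H$ is {\it Griffiths semi-positive} if $\log|s|^2_{H^\star}$, or equivalently $|s|^2_{H^\star}$, is plurisubharmonic for each local holomorphic section $s$ of $F^\star$.
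It is {\it strictly Griffiths $\delta_\omega$-positive} if $He^{\delta\varphi}$ is Griffiths semi-positive for each local potential $\varphi$ of $\omega=i\ddbar\varphi$.
\end{definition}

For an $F^\star$-valued $(0,n-p)$-form $a$, we define an $F$-valued $(n,p)$-form $a^H$ almost everywhere by requiring
\begin{equation}\label{sharp}
\gamma\wedge a=\langle\gamma,a^H\rangle_H\,dV_\omega
\quad\text{for all $F$-valued $(n,p)$-forms $\gamma$}.
\end{equation}
The map $a\mapsto a^H$ is antilinear and bijective, and $|a^H|_H=|a|_{H^\star}$.
Thus $\int\gamma\wedge a$ identifies the Hilbert space $L^2_{n,p}(F,H)$ isometrically with the dual of $L^2_{0,n-p}(F^\star,H^\star)$.

Suppose that $H^\star$ is locally bounded.
Then smooth $F^\star$-valued forms on $X$ have finite norm, and $L^2_{n,p}(F,H)$ embeds continuously in the usual $L^2_{\rm loc}$.
In particular, $\ker\dbar$ is closed in it.
The equation $\dbar g=f$ for an $(n,q)$-form $f$ on $X$ is understood in the sense of distributions, that is,
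\begin{equation}\label{weak}
\int_X f\wedge a=(-1)^{n+q}\int_X g\wedge\dbar a
\end{equation}
for all smooth $F^\star$-valued $(0,n-q)$-forms $a$.

\section{Local smoothing of Griffiths positive metrics}\label{sec3}

The hypothesis $(*)$ enters the proofs of the theorems only through the next lemma (cf.\ \cite[Proposition 3.1]{BP}).

\begin{lemma}\label{smooth}
Assume $(*)$. Then $h^\star$ is locally bounded.
Each point of $X$ has a neighborhood $U$ carrying a potential $\varphi$ of $\omega$ and smooth metrics $h_\nu$ on $E|_U$ which increase to $h$ almost everywhere, such that every $h_\nu e^{\delta\varphi}$ is Griffiths semi-positive.
\end{lemma}

\begin{proof}
Take a coordinate ball $B$ on which $E$ is trivial and $\omega=i\ddbar\varphi$.
The diagonal entries of $h^\star$ are plurisubharmonic and non-negative, hence locally bounded.
The Cauchy--Schwarz inequality bounds the other entries.

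Let $s\not\equiv0$ be a holomorphic section of $E^\star$ on a connected open subset of $B$.
The current $i\ddbar\log|s|^2_{h^\star}$ is positive, and it is at least $\delta\omega$ outside $S$.
Since $\omega$ has no mass on $S$, it is at least $\delta\omega$ everywhere.
Therefore $\log|s|^2_{h^\star}-\delta\varphi$ is plurisubharmonic, and so is $|s|^2_G$, where $G:=h^\star e^{-\delta\varphi}$.

Let $\chi_\nu\ge0$ be standard radial mollifiers, and put $G_\nu=G*\chi_\nu$ on a smaller ball $U\Subset B$, for large $\nu$.
This matrix is smooth, and it is positive definite because $G>0$ almost everywhere.
For holomorphic $s$, the function
$$
|s(z)|^2_{G_\nu(z)}=\int|s(z)|^2_{G(z-y)}\,\chi_\nu(y)\,d\lambda(y)
$$
is an average of plurisubharmonic functions of $z$, so $G_\nu^\star$ is Griffiths semi-positive.
Taking $s$ constant, we see that $G_\nu$ decreases to $G$.
The metrics $h_\nu=G_\nu^\star e^{-\delta\varphi}$ have the required properties.
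\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We prove the dual inequality first.

\begin{lemma}\label{poincare}
Assume $(*)$. Every smooth section $s$ of $E^\star$ on $X$ satisfies
$$
\delta n\int_X|s|^2_{h^\star}\,dV_\omega\le\int_X|\dbar s|^2_{h^\star,\omega}\,dV_\omega .
$$
\end{lemma}

\begin{proof}
Take $U$ and $h_\nu$ from Lemma \ref{smooth}, and let $k=h_\nu^\star$.
Write $\{\alpha\otimes e,\beta\otimes e'\}=\langle e,e'\rangle_k\,\alpha\wedge\bar\beta$ for the pairing of $E^\star$-valued forms.
The Leibniz rule gives
\begin{align*}
\partial\bigl(\dbar|s|^2-\{\dbar s,s\}\bigr)=\partial\{s,D's\}&=\{D's,D's\}+\{s,\dbar D's\},\\
\dbar\{s,\dbar s\}-\{\dbar s,\dbar s\}&=\{s,D'\dbar s\}.
\end{align*}
Add these and multiply by $i$.
The right-hand side becomes $i\{D's,D's\}-\{s,i\Theta_ks\}$.
This is at least $\delta|s|^2\omega$, because $ke^{-\delta\varphi}$ is Griffiths semi-negative.
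Hence
$$
i\ddbar|s|^2-i\partial\{\dbar s,s\}+i\dbar\{s,\dbar s\}-i\{\dbar s,\dbar s\}\ge\delta|s|^2\omega .
$$
Let $\omega_{n-1}=\omega^{n-1}/(n-1)!$, so that $\omega\wedge\omega_{n-1}=n\,dV_\omega$ and $-i\{\dbar s,\dbar s\}\wedge\omega_{n-1}=|\dbar s|^2dV_\omega$.
Multiply the inequality by $\rho\,\omega_{n-1}$, where $0\le\rho\in C_c^\infty(U)$, and integrate by parts.
As $d\omega=0$, we obtain
\begin{equation}\label{top}
\begin{split}
0\le{}&\int\rho\,\bigl(|\dbar s|^2-\delta n|s|^2\bigr)\,dV_\omega\\
&+\int i\bigl(|s|^2\ddbar\rho+\partial\rho\wedge\{\dbar s,s\}-\dbar\rho\wedge\{s,\dbar s\}\bigr)\wedge\omega_{n-1}.
\end{split}
\end{equation}
No derivative of $k$ occurs here, and $h_\nu^\star$ decreases to $h^\star$.
By dominated convergence, \eqref{top} also holds for $k=h^\star$.

Now let $\rho$ run through a finite partition of unity subordinate to a cover of $X$ by such sets $U$, and add the inequalities \eqref{top} for $h^\star$.
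The second integrals add up to zero, since $\sum\rho=1$.
The first ones give the lemma.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm1}]
For smooth sections $s$ of $E^\star$, Lemma \ref{poincare} yields
$$
\Bigl|\int_Xf\wedge s\Bigr|\le\|f\|_h\|s\|_{h^\star}\le(\delta n)^{-1/2}\|f\|_h\|\dbar s\|_{h^\star}.
$$
So $\dbar s\mapsto\int_Xf\wedge s$ is a well-defined bounded functional on a subspace of $L^2_{0,1}(E^\star,h^\star)$.
By the Riesz theorem, it equals $\int_Xg\wedge\dbar s$ for some $g\in L^2_{n,n-1}(E,h)$ with $\|g\|_h\le(\delta n)^{-1/2}\|f\|_h$.
By \eqref{weak}, $\dbar g=f$.
\end{proof}

For the corollaries, put $\psi=-\log\det h=\log\det h^\star$ in a local frame.
This function is plurisubharmonic, being the decreasing limit of the functions $\log\det h_\nu^\star$.
Its Lelong number at $x$ is $\liminf_{z\to x}\psi(z)/\log|z-x|$.
Skoda's theorem \cite{Sko} states that, for $t>0$, the function $e^{-t\psi}$ is integrable near $x$ if this number is less than $2/t$.

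\begin{proof}[\indent\sc Proof of Corollary \ref{cor1}]
Since $h^\star$ is locally bounded, Cramer's rule gives $h\le Ce^{-\psi}I$ locally.
By Skoda's theorem, every smooth $E$-valued $(n,n)$-form has finite norm, and so it is $\dbar$ of a current by Theorem \ref{thm1}.
Smooth forms and currents compute the same Dolbeault cohomology, and the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We follow the same plan.
Fix $1\le q\le n$ and $c>0$.
Let $H$ be a smooth or singular metric on $F$, let $u$ be an $(n,q)$-form and $v$ an $(n,q-1)$-form, both square integrable, and let $\rho$ be a real test function.
Put
\begin{align*}
Q_{H,\rho}(u,v)=\operatorname{Re}\bigl[&(\rho v,v)-c(\rho u,u)-(\dbar\rho\wedge v,u)\\
&+(i\partial\rho\wedge\Lambda u,v)+(i\ddbar\rho\wedge\Lambda u,u)\bigr].
\end{align*}
This expression is linear in $\rho$, and it contains no derivative of $u$, $v$ or $H$.
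It is a quadratic form in $(u,v)$.
The operators in it act only on the form part, so its integrand is bounded by $C(|u|_H^2+|v|_H^2)$ with $C$ independent of $H$.

\begin{lemma}\label{twist}
Let $H$ be a smooth metric on an open set $U$ such that
\begin{equation}\label{curv}
\langle i\Theta_H\Lambda\gamma,\gamma\rangle\ge c|\gamma|^2\quad\text{for all $F$-valued $(n,q)$-forms $\gamma$}.
\end{equation}
Then $Q_{H,\rho}(u,\vartheta u)\ge0$ for every smooth $\dbar$-closed $(n,q)$-form $u$ on $U$ and every $0\le\rho\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
Put $v=\vartheta u$ and take the inner product of \eqref{bkn} with $\rho u$.
Integration by parts gives
$$
(\rho v,v)-(\dbar\rho\wedge v,u)=(\rho w,w)-(\partial\rho\wedge w,u)+(\rho\, i\Theta_H\Lambda u,u).
$$
From $w=-i\dbar\Lambda u$ we get $\partial\rho\wedge w=\dbar(i\partial\rho\wedge\Lambda u)+i\ddbar\rho\wedge\Lambda u$, whence
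$$
(\partial\rho\wedge w,u)=(i\partial\rho\wedge\Lambda u,v)+(i\ddbar\rho\wedge\Lambda u,u).
$$
Therefore $Q_{H,\rho}(u,v)=(\rho w,w)+(\rho\,i\Theta_H\Lambda u,u)-c(\rho u,u)\ge0$.
\end{proof}

\begin{proposition}\label{glue}
Let $H$ be a singular metric on $F\to X$.
Suppose that $X$ is covered by open sets $U$ on each of which $H$ is, almost everywhere, the increasing limit of smooth metrics $H_\nu$ satisfying \eqref{curv}.
Then each $\dbar$-closed $f\in L^2_{n,q}(F,H)$ equals $\dbar g$ for some $g$ with $\|g\|^2\le\|f\|^2/c$.
\end{proposition}

\begin{proof}
After shrinking the sets $U$, we may assume that $H_1$ is smooth and positive definite near $\overline U$.
Note that $H^\star\le H_\nu^\star\le H_1^\star$.
For a smooth $F^\star$-valued $(0,n-q)$-form $a$ on $X$, write $b=(-1)^{n+q}\dbar a$.
The pairs $(a^H,b^H)$ form a linear subspace
$$
\Gamma\subset L^2_{n,q}(F,H)\oplus L^2_{n,q-1}(F,H).
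$$
By \eqref{sharp} and \eqref{weak},
\begin{equation}\label{perp}
\Gamma^\perp=\{(f',-g'):\dbar g'=f'\}.
\end{equation}

{\it Step 1.} We claim that
\begin{equation}\label{basic}
c\|u\|^2\le\|v\|^2\quad\text{if $(u,v)\in\overline\Gamma$ and $\dbar u=0$}.
\end{equation}
It suffices to show that $Q_{H,\rho}(u,v)\ge0$ for each $U$ and each $0\le\rho\in C_c^\infty(U)$.
Indeed, summing over a partition of unity then gives $0\le Q_{H,1}(u,v)=\|v\|^2-c\|u\|^2$.

Given $0<\varepsilon<1$, choose $a$ with $\|a^H-u\|+\|b^H-v\|<\varepsilon$.
Let $\|\cdot\|_\nu$ and $\vartheta_\nu$ refer to $H_\nu$ on $U$.
The forms $\alpha_\nu=a^{H_\nu}$ and $v_\nu=b^{H_\nu}$ are smooth on $U$.
They satisfy $\vartheta_\nu\alpha_\nu=v_\nu$, because $\int\dbar\gamma\wedge a=\int\gamma\wedge b$ for all test forms $\gamma$ on $U$.
The function $|\alpha_\nu-u|^2_{H_\nu}$ tends to $|a^H-u|^2_H$ almost everywhere, and is dominated by $2|a|^2_{H_1^\star}+2|u|_H^2$.
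The same reasoning applies to $v_\nu-v$.
Hence, for large $\nu$,
$$
\|\alpha_\nu-u\|_\nu+\|v_\nu-v\|_\nu<\varepsilon .
$$

Let $u_\nu$ be the orthogonal projection of $\alpha_\nu$ onto $\ker\dbar$ in $L^2_{n,q}(F|_U,H_\nu)$.
This projection fixes $u|_U$, so
\begin{equation}\label{close}
\|u_\nu-u\|_\nu+\|v_\nu-v\|_\nu<\varepsilon .
\end{equation}
As $\alpha_\nu-u_\nu$ is orthogonal to $\dbar\gamma$ for all test forms $\gamma$, we have $\vartheta_\nu u_\nu=v_\nu$ in the sense of distributions.
Thus $(\dbar\vartheta_\nu+\vartheta_\nu\dbar)u_\nu=\dbar v_\nu$ is smooth, and $u_\nu$ is smooth by elliptic regularity.
Lemma \ref{twist} gives $Q_{H_\nu,\rho}(u_\nu,v_\nu)\ge0$.
The quadratic forms $Q_{H_\nu,\rho}$ are uniformly bounded, and $\|u\|_\nu\le\|u\|$, $\|v\|_\nu\le\|v\|$.
So \eqref{close} implies
$$
Q_{H_\nu,\rho}(u,v)\ge-C'\varepsilon,
$$
with $C'$ independent of $\nu$ and $\varepsilon$.
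The left-hand side tends to $Q_{H,\rho}(u,v)$ by dominated convergence.
Letting $\varepsilon\to0$ proves \eqref{basic}.

{\it Step 2.} Let $P$ be the orthogonal projection of $L^2_{n,q}(F,H)$ onto $\ker\dbar$, and let $(\alpha,\beta)\in\Gamma$.
By \eqref{perp}, the first component of any element of $\Gamma^\perp$ is $\dbar$-closed, hence orthogonal to $\alpha-P\alpha$.
It follows that $(P\alpha,\beta)\in\Gamma^{\perp\perp}=\overline\Gamma$.
By \eqref{basic},
$$
|(\alpha,f)|=|(P\alpha,f)|\le c^{-1/2}\|\beta\|\,\|f\|.
$$
The Riesz theorem provides $g$ with $\|g\|\le c^{-1/2}\|f\|$ and $(\beta,g)=(\alpha,f)$ for all $(\alpha,\beta)\in\Gamma$.
By \eqref{perp}, $\dbar g=f$.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm2}]
Take $U$, $\varphi$ and $h_\nu$ from Lemma \ref{smooth}.
The metrics $H_\nu=h_\nu\otimes\det h_\nu$ increase to $h\otimes\det h$ almost everywhere.
By the Demailly--Skoda theorem,
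$$
H_\nu e^{(r+1)\delta\varphi}=(h_\nu e^{\delta\varphi})\otimes\det(h_\nu e^{\delta\varphi})
$$
is Nakano semi-positive.
Its curvature form is $i\Theta_{H_\nu}-(r+1)\delta\omega$, so $H_\nu$ satisfies \eqref{curv} with $c=\delta q(r+1)$.
Apply Proposition \ref{glue}.
\end{proof}

\begin{proof}[\indent\sc Proof of Corollary \ref{cor2}]
Locally $h\otimes\det h\le Ce^{-2\psi}I$, and $e^{-2\psi}$ is locally integrable by Skoda's theorem.
So Theorem \ref{thm2} applies to every smooth $\dbar$-closed $(n,q)$-form, and we conclude as for Corollary \ref{cor1}.
\end{proof}

We end by checking that the constants cannot be improved.

\begin{example}
Let $X$ be an abelian variety, let $L$ be a line bundle with a smooth metric of curvature form $\delta\omega$, and let $E=L^{\oplus r}$.
Take $F=E\otimes\det E$ and $c=\delta q(r+1)$, or else $F=E$, $q=n$ and $c=\delta n$.
Choose a non-zero holomorphic $F$-valued $(n-q,0)$-form $\gamma$, and put $f=\gamma\wedge\omega^q$.
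Both $f$ and $\Lambda f=q\,\gamma\wedge\omega^{q-1}$ are $\dbar$-closed, so \eqref{bkn} gives $\dbar\vartheta f=cf$.
Hence $\|\vartheta f\|^2=c\|f\|^2$, and any solution of $\dbar g=f$ satisfies
$$
\|f\|^2=(g,\vartheta f)\le\sqrt c\,\|g\|\,\|f\|,
$$
that is, $\|g\|^2\ge\|f\|^2/c$.
\end{example}

\end{document}
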